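\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{A short proof of Lew's approximate Brouwer inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G=(V,E)$ and $1\le k\le |V|$, write $\eps_k(G)$ for the sum of the $k$ largest Laplacian eigenvalues of $G$ minus $|E|$, and $m_k(G)$ for the largest number of edges spanned by $k$ vertices. Lew proved that
\[
  \eps_k(G)\le m_k(G)+(4k-2)\sqrt{k}.
\]
We give a self-contained proof that takes less than a page. It uses only the identity $P^2=P$ for a spectral projection and the AM--GM inequality. It also shows that the error term can be taken to be $2k\sqrt{k}$, and that $m_k(G)$ can be replaced by the number of edges spanned by $k$ vertices of largest degree. A variation of the argument gives $\eps_k(G)\le m_k(G)+2k^{4/3}$, where the exponent $4/3$ is best possible. The upper bounds hold for the signless Laplacian as well.
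\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} Laplacian eigenvalues, Brouwer's conjecture, orthogonal projection, densest subgraph}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Its \emph{Laplacian} $L(G)$ is the symmetric matrix indexed by $V$ that has the degrees $\deg(u)$ on its diagonal, the entry $-1$ at each pair of adjacent vertices, and zeros elsewhere. List its eigenvalues as $\lambda_1\ge\cdots\ge\lambda_{|V|}$. For $U\subset V$, let $E_G(U)$ be the set of edges with both ends in $U$. For $1\le k\le |V|$, put
\[
  \eps_k(G)=\sum_{i=1}^k\lambda_i-|E|,
  \qquad
  m_k(G)=\max_{U\subset V,\,|U|=k}|E_G(U)|.
\]

Two conjectures have guided the work on upper bounds for $\lambda_1+\cdots+\lambda_k$. The first, due to Grone and Merris \cite{GM} and proved by Bai \cite{Bai}, compares this sum with the conjugate degree sequence. The second, due to Brouwer \cite{BH,HMT}, is the inequality $\eps_k(G)\le\binom{k+1}{2}$. After showing in \cite{LewSums} that $\eps_k(G)\le k^2$, Lew reached the conjectured leading term $k^2/2$ through the following theorem.

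\begin{theorem}[Lew {\cite[Theorem 1.2]{Lew}}]\label{thm:lew}
For every graph $G=(V,E)$ and every $1\le k\le |V|$,
\[
  \eps_k(G)\le m_k(G)+(4k-2)\sqrt{k}.
\]
\end{theorem}

Lew works with a diagonal perturbation of the $k$-th additive compound of $L(G)$. He estimates its largest eigenvalue for stars and for matchings, and passes to general graphs by subadditivity and a vertex cover argument. Bakshi, Basu, Kothari, and Li \cite[Section 4]{BBKL} analyzed the same matrix by an induction on exterior powers, again using the estimate for stars. Their argument yields Theorem \ref{thm:lew} with error term $(4/3+o(1))k^{3/2}$.

Brouwer's conjecture has since been deduced from Bai's theorem by Kothari and Tudose \cite{KT}, and its signless analogue has been proved by Yuan and Zhang \cite{YZ}. These results do not supersede Theorem \ref{thm:lew}, which is the stronger bound whenever $m_k(G)$ is well below $\binom k2$. By Tur\'an's theorem, this happens for $K_{r+1}$-free graphs with $r$ fixed and $k$ large.

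Our main purpose is to give a direct proof of Theorem \ref{thm:lew}, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a graph, let $1\le k\le |V|$, and let $U$ consist of $k$ vertices of largest degree, with ties broken arbitrarily. Then
\[
  \eps_k(G)\le |E_G(U)|+2k\sqrt{k}.
\]
\end{theorem}

Since $|E_G(U)|\le m_k(G)$ and $2k\le 4k-2$, this implies Theorem \ref{thm:lew} for every $k\ge1$. With a little more work, the same method determines the order of the best error term in Theorem \ref{thm:lew}.

\begin{theorem}\label{thm:sharp}
For every graph $G=(V,E)$ and every $1\le k\le |V|$,
\[
  \eps_k(G)\le m_k(G)+2k^{4/3}.
\]
On the other hand, for infinitely many $k$ there is a graph $G$ with $\eps_k(G)\ge m_k(G)+k^{4/3}/60$.
\end{theorem}

The proof of Theorem \ref{thm:main} needs no compound matrices, no induction, no decomposition of the graph, and no eigenvalue computation. We write $\lambda_1+\cdots+\lambda_k$ as $\tr(PL(G))$ for a projection $P$ of rank $k$. The diagonal of $P$ contributes at most the sum of the $k$ largest degrees, and the off-diagonal entries are handled by one weighted application of the AM--GM inequality.

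Expressing eigenvalue sums through projections goes back to Fan \cite{Fan}, and is also the first step in \cite{KT} and \cite{YZ}. The closest earlier argument is that of Yuan and Zhang \cite[Section 2.2]{YZ}. In the notation below, they complete a square in $P_{uv}$ with coefficient $1/q_u+1/q_v-1$ and sum it using \eqref{eq:rows}; the summation \eqref{eq:sum} is essentially theirs. They sum over all pairs of vertices, which gives a bound depending on $k$ alone. What we add is a free parameter together with inequality \eqref{eq:key}, and these allow the main term to keep its dependence on $G$.

Section \ref{sec:prelim} records the identities satisfied by $P$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. These two sections contain the entire proof of Theorem \ref{thm:lew}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:remarks} collects some further remarks.

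\section{Preliminaries}\label{sec:prelim}

Fix $G=(V,E)$ and $1\le k\le|V|$. Choose orthonormal eigenvectors $x_1,\ldots,x_k$ of $L(G)$ for $\lambda_1,\ldots,\lambda_k$, and let $P=\sum_{i=1}^k x_ix_i^T$. For $u\in V$, put $p_u=P_{uu}$ and $q_u=1-p_u$. Since $P$ is symmetric, $\tr P=k$ and $P^2=P$, we have
\begin{equation}\label{eq:rows}
  \sum_{u\in V}p_u=k,
  \qquad
  \sum_{v\ne u}P_{uv}^2=p_uq_u\quad\text{for all } u\in V.
\end{equation}
The second identity shows that $p_u,q_u\in[0,1]$, and that if $q_u=0$ then $P_{uv}=0$ for all $v\neq u$.

Sums over $uv\in E$ count each edge once. As $p_u+p_v-1=p_up_v-q_uq_v$, we may define
\begin{equation}\label{eq:S}
  S=\sum_{u\in V}p_u\deg(u)-|E|=\sum_{uv\in E}(p_up_v-q_uq_v).
\end{equation}
Then
\begin{equation}\label{eq:trace}
  \eps_k(G)=\tr(PL(G))-|E|=S-2\sum_{uv\in E}P_{uv}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

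For $uv\in E$, let $h_{uv}=q_uq_v/(q_u+q_v)$, with $h_{uv}=0$ if $q_u=q_v=0$. Note that $0\le h_{uv}\le\min\{q_u,q_v\}\le 1$.

\begin{lemma}\label{lem:amgm}
For every $\theta>0$,
\[
  \eps_k(G)\le S+\theta\sum_{uv\in E}h_{uv}+\frac{k}{\theta}.
\]
\end{lemma}

\begin{proof}
Let $E'$ be the set of edges $uv$ with $P_{uv}\ne0$. For such an edge $q_u,q_v>0$, and the AM--GM inequality gives $2|P_{uv}|\le\theta h_{uv}+P_{uv}^2/(\theta h_{uv})$. Moreover, by \eqref{eq:rows},
\begin{equation}\label{eq:sum}
  \sum_{uv\in E'}\frac{P_{uv}^2}{h_{uv}}
  =\sum_{uv\in E'}P_{uv}^2\left(\frac1{q_u}+\frac1{q_v}\right)
  \le\sum_{u:\,q_u>0}\frac1{q_u}\sum_{v\ne u}P_{uv}^2
  =\sum_{u:\,q_u>0}p_u\le k.
\end{equation}
Thus $2\sum_{uv\in E}|P_{uv}|\le\theta\sum_{uv\in E}h_{uv}+k/\theta$, and the lemma follows from \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $1\le 1+q_uq_v=p_up_v+q_u+q_v$. Multiplying by $h_{uv}$ gives
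\begin{equation}\label{eq:key}
  h_{uv}\le h_{uv}\,p_up_v+q_uq_v.
\end{equation}
Using $h_{uv}\le1$, then \eqref{eq:S}, and then $\sum_u p_u=k$, we get
\[
  \sum_{uv\in E}h_{uv}\le\sum_{uv\in E}(p_up_v+q_uq_v)
  =2\sum_{uv\in E}p_up_v-S\le k^2-S.
\]
Lemma \ref{lem:amgm} with $\theta=1/\sqrt{k}$ therefore yields
\[
  \eps_k(G)\le\left(1-\frac1{\sqrt{k}}\right)S+2k\sqrt{k}.
\]
Finally, the numbers $p_u$ lie in $[0,1]$ and add up to $k$, so $\sum_u p_u\deg(u)$ is at most the sum of the $k$ largest degrees. Hence
\[
  S\le\sum_{u\in U}\deg(u)-|E|=|E_G(U)|-|E_G(V\setminus U)|\le|E_G(U)|.
\]
Since $0\le 1-1/\sqrt{k}\le1$, the theorem follows.
\end{proof}

\section{The order of the error term}\label{sec:sharp}

For Theorem \ref{thm:sharp} we compare $m_k(G)$ with $\sum_{uv\in E}p_up_v$ rather than with $S$. This requires a known fact about the densest $k$-subgraph problem (see \cite{LSK}). We include its proof, which is an instance of the pipage rounding of Ageev and Sviridenko \cite{AS}.

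\begin{lemma}\label{lem:round}
If $y\in[0,1]^V$ and $\sum_u y_u=k$, then $\sum_{uv\in E}y_uy_v\le m_k(G)+k/2$.
\end{lemma}

\begin{proof}
Let $f(y)=\sum_{uv\in E}y_uy_v+\frac12\sum_u y_u^2$. If $y$ is not a $0/1$ vector then, as $k$ is an integer, it has two coordinates $y_u,y_v\in(0,1)$. Replace them by $y_u+s$ and $y_v-s$. Then $f$ becomes a polynomial in $s$ of degree at most two, in which the coefficient of $s^2$ is $0$ if $uv\in E$ and $1$ otherwise. By convexity, we can move $s$ in one of the two directions until one of these coordinates reaches $0$ or $1$, so that the final value of $f$ is at least the initial one. Repeating this, we arrive at the indicator vector of a $k$-set $W$, where $f$ equals $|E_G(W)|+k/2$.
\end{proof}

\begin{proposition}\label{prop:theta}
For every $0<\theta\le1$,
\[
  \eps_k(G)\le(1+\theta^2)\left(m_k(G)+\frac k2\right)+\frac k\theta.
\]
\end{proposition}

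\begin{proof}
Every edge $uv$ satisfies $\theta h_{uv}\le\theta^2p_up_v+q_uq_v$. Indeed, if $h_{uv}\le\theta$, this follows on multiplying \eqref{eq:key} by $\theta$, and otherwise $\theta h_{uv}\le h_{uv}^2\le q_uq_v$. By Lemma \ref{lem:amgm} and \eqref{eq:S},
\[
  \eps_k(G)\le(1+\theta^2)\sum_{uv\in E}p_up_v+\frac k\theta.
\]
Now apply Lemma \ref{lem:round} with $y_u=p_u$.
\end{proof}

For the lower bound we blow up a strongly regular graph, as Mohar \cite{Mohar} did to obtain large sums of adjacency eigenvalues. For a prime $r\equiv1\pmod 4$, the \emph{Paley graph} on $r$ vertices is regular of degree $(r-1)/2$. Its adjacency eigenvalues other than the degree are $(-1\pm\sqrt r)/2$, each with multiplicity $(r-1)/2$ (see \cite[Chapter 9]{BH}).

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\theta=k^{-1/3}$ in Proposition \ref{prop:theta}. Since $m_k(G)+k/2\le k^2/2$, we obtain
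\[
  \eps_k(G)\le m_k(G)+\frac k2+\frac{k^{4/3}}2+k^{4/3}\le m_k(G)+2k^{4/3}.
\]

For the second statement, let $r\equiv1\pmod4$ be a prime, and put $t=(r-1)/2$ and $b=\lceil2\sqrt r\,\rceil$. Form $G=(V,E)$ from the Paley graph by replacing each vertex with $b$ independent vertices and each edge with a complete bipartite graph. This graph has $rb$ vertices and is regular of degree $d=tb$. Its adjacency matrix is the Kronecker product of that of the Paley graph with the $b\times b$ all-ones matrix. It therefore has $t$ eigenvalues equal to $b(\sqrt r-1)/2$, which is at least $r-\sqrt r\ge t$. So the $t$ smallest eigenvalues of $L(G)$ are at most $d-t$.

Let $k=rb-t$. As $\tr L(G)=2|E|$, we have
\[
  \eps_k(G)\ge|E|-td+t^2.
\]
Every set $W$ of $k$ vertices omits exactly $t$ vertices, so
\[
  |E_G(W)|=|E|-td+|E_G(V\setminus W)|\le|E|-td+t^2/2.
\]
Hence $\eps_k(G)-m_k(G)\ge t^2/2$. Since $t\ge2r/5$ and $k\le3r^{3/2}$, this is at least $k^{4/3}/60$. There are infinitely many such primes $r$, and $k$ tends to infinity with $r$.
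\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proofs of the upper bounds use the off-diagonal entries of $L(G)$ only in \eqref{eq:trace}, after which each $P_{uv}$ is replaced by its absolute value. These bounds therefore remain true when the entries $-1$ are given arbitrary symmetric signs, and in particular for the signless Laplacian. We have not addressed the token graph estimates of \cite{Lew}, whose sharp form is proved in \cite{BBKL}.

With the set $U$ prescribed as in Theorem \ref{thm:main}, the order $k^{3/2}$ of the error term cannot be lowered. To see this, let $G$ be the bipartite double cover of the Paley graph on $k$ vertices. It is regular, so $U$ may be one of its two sides, and then $E_G(U)=\emptyset$. However, $\eps_k(G)$ is the sum of the absolute values of the adjacency eigenvalues of the Paley graph, namely $(k-1)(\sqrt k+1)/2$.

Let $\ex(k;H)$ denote the Tur\'an number of a graph $H$. Lew \cite[Conjecture 7.1]{Lew} conjectured that $\eps_k(G)\le\ex(k+1;H)$ for all $H$-free graphs $G$. Theorem \ref{thm:lew} confirms this asymptotically when $\ex(k;H)$ grows faster than $k^{3/2}$. Proposition \ref{prop:theta} does so for every $H$ that contains a cycle. For such $H$ we have $\ex(k;H)/k\to\infty$, by Erd\H{o}s's graphs of large girth \cite{Erdos}. Letting $\theta$ tend to $0$ slowly, we get $\eps_k(G)\le(1+o(1))\ex(k;H)$ as $k\to\infty$, uniformly over all $H$-free graphs $G$.

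We have made no attempt to optimize the constants in Theorem \ref{thm:sharp}.

\begin{problem}
Determine $\displaystyle\limsup_{k\to\infty}\,k^{-4/3}\sup_G\bigl(\eps_k(G)-m_k(G)\bigr)$, where $G$ ranges over all graphs with at least $k$ vertices.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko, \emph{Pipage rounding: a new method of constructing algorithms with proven performance guarantee}, J. Comb. Optim. \textbf{8} (2004), 307--328.

\bibitem{Bai}
H.~Bai, \emph{The Grone--Merris conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4463--4474.

\bibitem{BBKL}
A.~Bakshi, A.~Basu, P.~Kothari, and A.~Li, \emph{Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max Cut}, arXiv:2605.14994 (2026).

\bibitem{BH}
A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of Graphs}, Universitext, Springer, New York, 2012.

\bibitem{Erdos}
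P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{Fan}
K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{GM}
R.~Grone and R.~Merris, \emph{The Laplacian spectrum of a graph II}, SIAM J. Discrete Math. \textbf{7} (1994), 221--229.

\bibitem{HMT}
W.~H. Haemers, A.~Mohammadian, and B.~Tayfeh-Rezaie, \emph{On the sum of Laplacian eigenvalues of graphs}, Linear Algebra Appl. \textbf{432} (2010), 2214--2221.

\bibitem{KT}
P.~K. Kothari and S.~Tudose, \emph{On Brouwer's Laplacian conjecture}, arXiv:2606.12197 (2026).

\bibitem{LewSums}
A.~Lew, \emph{Sums of Laplacian eigenvalues and sums of degrees}, arXiv:2508.04209 (2025).

\bibitem{Lew}
A.~Lew, \emph{An approximate version of Brouwer's Laplacian conjecture}, arXiv:2601.17575 (2026).

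\bibitem{LSK}
Q.~Lu, N.~D. Sidiropoulos, and A.~Konar, \emph{Densest $k$-subgraph mining via a provably tight relaxation}, Proc. AAAI Conference on Artificial Intelligence \textbf{39} (2025).

\bibitem{Mohar}
B.~Mohar, \emph{On the sum of $k$ largest eigenvalues of graphs and symmetric matrices}, J. Combin. Theory Ser. B \textbf{99} (2009), 306--313.

\bibitem{YZ}
R.~Yuan and X.-D. Zhang, \emph{On the Brouwer-type conjecture for signless Laplacian eigenvalues of graphs}, arXiv:2609.31355 (2026).

\end{thebibliography}

\end{document}
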